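# Two-distance tight frames by one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barg, Glazyrin, Okoudjou and Yu proved that every non-equiangular two-distance tight frame is a spherical embedding of a strongly regular graph, and that each such graph gives six tight frames: three 2-designs and their shifts. We give a one-page proof of the whole theorem. Both directions follow from the same comparison of the dimensions of two spaces of matrices. The only prerequisite is linear algebra up to the spectral theorem for real symmetric matrices.

## 1. Previous work and what is new

Barg, Glazyrin, Okoudjou and Yu proved the following [1, Theorem 1.2].

> A non-equiangular two-distance unit-norm tight frame in $\mathbb R^n$ is a spherical 2-design or a shifted 2-design, and it is a spherical embedding of a strongly regular graph. Every strongly regular graph gives three different two-distance 2-designs and six different two-distance tight frames, two of which are regular simplices.

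Earlier, Delsarte, Goethals and Seidel [5, Theorem 7.4 and Example 9.1] had shown that two-distance 2-designs carry strongly regular graphs, and that the eigenspaces of such graphs give 2-designs.

The proof in [1] has five stages:

1. The graph of the frame is regular (Theorem 2.4).
2. A centroid argument and a frame-potential computation reduce frames to 2-designs (Proposition 3.1).
3. Counting common neighbours gives strong regularity (Proposition 3.2).
4. The spherical embeddings of a strongly regular graph are shown to form a triangle, whose vertices are identified (Proposition 3.3).
5. Expanding the frame identity locates the 2-designs in that triangle (Theorem 3.4).

That proof also quotes the spectral structure of strongly regular graphs and the design property of their eigenspace embeddings.

Later papers treat parts of the argument. Casazza, Tran and Tremain [4, §2] reprove stage 1 and obtain stage 2 by orthogonal projection. Fickus, Jasper, Mixon, Peterson and Watson [6] study equiangular tight frames whose graph is regular, and obtain strong regularity by expanding the square of the Gram matrix. Kümmerle and Mixon [7, §3] sketch the passage from a graph to its two eigenspace frames. Waldron's book [9] also treats the subject, though I have not compared its account with the one below. I know of no earlier proof of the complete theorem substantially shorter than that of [1].

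**What is new** is the proof. We keep the one-line argument for stage 1. We replace stages 2–5, and the results they quote, by a single dimension count, applied to a regular graph before it is known to be strongly regular. This count gives strong regularity, the existence of the six frames, and the completeness of the list. There is no reduction to designs, no calculation of intersection numbers, no expansion of the squared Gram matrix, and no analysis of non-tight embeddings.

The tools are classical. For a strongly regular graph, the identity $\mathcal A=\mathcal E$ below is the description of the Bose–Mesner algebra by its two bases [2]. Recognising strong regularity from the number of eigenvalues goes back to Shrikhande and Bhagwandas [8]; see also [3, Chapter 9]. Neither fact is assumed here, and the proof uses no result from the references.

## 2. Definitions and statement

We consider indexed families $(x_1,\dots,x_N)$ of unit vectors in a real Euclidean space. The *dimension* $n$ of a family is the dimension of its span. Two families are identified if they have the same Gram matrix $G=(\langle x_i,x_j\rangle)$, that is, if they differ by a linear isometry of their spans.

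A family is *tight* if there is a $c>0$ such that
$$
\sum_{j=1}^N\langle x,x_j\rangle^2=c\,\|x\|^2\qquad\text{for all $x$ in its span.}\tag{1}
$$
A *2-design* is a tight family with $\sum_i x_i=0$. The *shift* of a $d$-dimensional 2-design $(y_i)$ is the family
$$
x_i=\frac{\sqrt d\,y_i+u}{\sqrt{d+1}},\tag{2}
$$
where $u$ is a unit vector orthogonal to all the $y_i$. It has dimension $n=d+1$ and is a similar copy of the design on a subsphere of radius $\sqrt{1-1/n}$. This is the strong meaning of "shifted 2-design" established in [1, Proposition 3.1].

Throughout, $\Gamma$ is a graph on $\{1,\dots,N\}$ that is neither complete nor edgeless, as in [1, §3]. Its adjacency matrix is $A$. We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^{T}$, and $V_0=\mathbb R\mathbf 1$. The graph is *strongly regular* if it is regular and the number of common neighbours of two distinct vertices depends only on whether they are adjacent.

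An *embedding* of $\Gamma$ with inner products $a,b$ is a family of unit vectors, not all equal, such that $\langle x_i,x_j\rangle=a$ for adjacent $i,j$ and $\langle x_i,x_j\rangle=b$ for distinct non-adjacent $i,j$. As in [1], we allow $a=b$.

Finally, let $W\ne0$ be a subspace of $\mathbb R^N$ whose orthogonal projection $P_W$ has constant diagonal. Taking the trace shows that the constant is $\dim W/N$. So the normalised projections of the standard basis,
$$
S(W)=\Big(\sqrt{N/\dim W}\;P_We_i\Big)_{i=1}^N,
$$
are unit vectors with Gram matrix $(N/\dim W)\,P_W$. This is the spherical embedding construction of [5].

**Theorem.**

**(A)** *If $\Gamma$ has a tight embedding with $a^2\neq b^2$, then $\Gamma$ is strongly regular.*

**(B)** *If $\Gamma$ is strongly regular, then the restriction of $A$ to $\mathbf 1^\perp$ has exactly two eigenspaces $V_1,V_2$, and $\Gamma$ has exactly six tight embeddings. Exactly three are 2-designs:*
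$$
S(V_1),\qquad S(V_2),\qquad S(V_1\oplus V_2).
$$
*The other three are their respective shifts:*
$$
S(V_0\oplus V_1),\qquad S(V_0\oplus V_2),\qquad S(\mathbb R^N).
$$
*The embeddings $S(V_1\oplus V_2)$ and $S(\mathbb R^N)$ are regular simplices, and the other four have $a\ne b$.*

This contains the theorem quoted in §1. Indeed, in a non-equiangular two-distance tight frame both inner products $a,b$ occur, and $a^2\ne b^2$. The frame is therefore a tight embedding of the graph that joins the pairs with inner product $a$. By (A) this graph is strongly regular, and by (B) the frame is one of the listed designs or shifts. The remaining assertions are part of (B).

## 3. Proof

### Translation into matrices

Given a family, let $X$ be the $n\times N$ matrix whose columns are the $x_i$, written in an orthonormal basis of their span. Condition (1) says that $XX^T=cI$. The matrix $XX^T$ is invertible and has the same nonzero eigenvalues as $G=X^TX$. Hence **the family is tight if and only if $G$ is a positive multiple of an orthogonal projection.** Also $\ker X=\ker G$, so $\sum_i x_i=0$ if and only if $G\mathbf 1=0$.

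Let $\mathcal A$ be the space of $N\times N$ matrices that are constant on the diagonal, constant on adjacent pairs, and constant on distinct non-adjacent pairs. All three kinds of position occur, so $\mathcal A$ has dimension 3, with basis $I,A,J$.

By definition, a family of unit vectors is an embedding of $\Gamma$ if and only if $G\in\mathcal A$ and $G\neq J$. In that case
$$
G=(1-b)I+(a-b)A+bJ.\tag{3}
$$
The $(i,j)$ entry of $A^2$ is the number of common neighbours of $i$ and $j$. So, again by definition, $\Gamma$ is strongly regular if and only if $A^2\in\mathcal A$.

### The dimension count

Suppose that $\Gamma$ is regular of degree $k$. Then $A\mathbf 1=k\mathbf 1$, so the symmetric matrix $A$ preserves $\mathbf 1^\perp$. Let $V_1,\dots,V_m$ be the eigenspaces of its restriction to $\mathbf 1^\perp$, with distinct eigenvalues $\theta_1,\dots,\theta_m$. Then $\mathbb R^N=V_0\oplus\dots\oplus V_m$ is an orthogonal decomposition. Put
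$$
E_j=P_{V_j},\qquad \mathcal E=\operatorname{span}\{E_0,\dots,E_m\}.
$$

**Lemma.** *If $m\le2$, then $m=2$ and $\mathcal A=\mathcal E$.*

*Proof.* Each of $I,A,J$ acts as a scalar on each $V_j$, so $\mathcal A\subseteq\mathcal E$. Hence $3=\dim\mathcal A\le\dim\mathcal E=m+1\le3$. ∎

Since $J$ vanishes on $\mathbf 1^\perp$, equation (3) shows that the Gram matrix of an embedding acts on $V_j$ as the scalar
$$
g_j=1-b+(a-b)\theta_j\qquad(1\le j\le m).\tag{4}
$$

### Proof of (A)

Let $k_i$ be the degree of vertex $i$. Taking $x=x_i$ in (1) gives
$$
c=1+k_ia^2+(N-1-k_i)b^2.
$$
Since $a^2\ne b^2$, the degree $k_i$ does not depend on $i$, so $\Gamma$ is regular.

Since $a\ne b$, the $m$ eigenvalues (4) of $G$ are distinct. By tightness each is $0$ or $c$, so $m\le2$. The Lemma gives $\mathcal A=\mathcal E$. But $A^2$ acts as a scalar on each $V_j$, so $A^2\in\mathcal E=\mathcal A$. Thus $\Gamma$ is strongly regular. ∎

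### Proof of (B)

Here $A^2=\alpha I+\beta A+\gamma J$ for some scalars $\alpha,\beta,\gamma$. Every $\theta_j$ therefore satisfies $\theta^2=\alpha+\beta\theta$, so $m\le2$. The Lemma gives $m=2$ and $\mathcal A=\mathcal E$.

*The six frames.* A matrix $t_0E_0+t_1E_1+t_2E_2$ is a projection exactly when every $t_j$ is $0$ or $1$. So $\mathcal A$ contains exactly eight orthogonal projections, namely the $P_W$ with $W$ a sum of some of $V_0,V_1,V_2$. They have constant diagonal because they lie in $\mathcal A$. Each nonzero one thus has exactly one multiple with unit diagonal, and this is the Gram matrix of $S(W)$. That multiple equals $J$ exactly when $W=V_0$. Discarding $W=0$ and $W=V_0$ leaves exactly the six listed tight embeddings. They are different because their Gram matrices have different ranges.

*Designs and shifts.* The family $S(W)$ is a 2-design exactly when $P_W\mathbf 1=0$, that is, when $W$ is $V_1$, $V_2$ or $V_1\oplus V_2$. For such a $W$, write $S(W)=(y_i)$, $d=\dim W$ and $u=\mathbf 1/\sqrt N$. Then
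$$
P_{V_0\oplus W}\,e_i=P_We_i+\frac{\mathbf 1}{N}=\frac{\sqrt d\,y_i+u}{\sqrt N}.
$$
Normalising gives (2), so $S(V_0\oplus W)$ is the shift of $S(W)$.

*Simplices.* By (4), $a=b$ if and only if $g_1=g_2$. Each of our six spaces $W$ contains $V_1$ or $V_2$, so this happens exactly when $W$ contains both. In those two cases the vectors are pairwise equidistant and not all equal, so they form a regular simplex. ∎

## 4. Remarks

**1. All two-distance 2-designs.** The proof of (A) needs only that $a\ne b$ and that $\Gamma$ is regular. For a 2-design with $a\ne b$, regularity follows from $G\mathbf 1=0$, which reads
$$
1+k_ia+(N-1-k_i)b=0.
$$
Hence every 2-design with exactly two inner products, equiangular or not, is $S(V_1)$ or $S(V_2)$ for a strongly regular graph. This also recovers the classification of two-distance 2-designs in [1, Theorem 3.4].

**2. The hypothesis $a\neq b$ alone does not suffice in (A).** Take three unit vectors in the plane at mutual angles of $120^\circ$ and negate one. The result is a tight embedding, with $a=-b=\tfrac12$, of the path on three vertices, which is not regular.

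**3. The meaning of "six different frames".** The count refers to indexed families, with repeated vectors allowed. Both conventions are implicit in [1], and both are necessary. For the 5-cycle, $S(V_1)$ and $S(V_2)$ are two labellings of the regular pentagon. For the 4-cycle, the eigenvalue $-2$ gives the family $(v,-v,v,-v)$. If $\Gamma$ and its complement are connected, no vector is repeated, since $a=1$ or $b=1$ would force all the vectors to be equal.

**4. The definition of a 2-design.** In [1] the tightness condition for a 2-design is also written as $\sum_{i,j}\langle x_i,x_j\rangle^2=N^2/n$. This is equivalent to (1), because $\operatorname{tr}XX^T=N$ and
$$
\Big\|XX^T-\frac Nn I\Big\|_F^2=\sum_{i,j}\langle x_i,x_j\rangle^2-\frac{N^2}{n}.
$$
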